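\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Cohen's Class Number Relations in Arbitrary Rank}
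\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hurwitz class numbers count vector bundles of rank $2$ on the projective plane. We show that the conjecture of H. Cohen proved by M. H. Mertens is the rank $2$ case of a theorem which holds in every rank. This gives infinite families of finite class number relations for series which are mock modular of higher depth.
\end{abstract}
\maketitle

\section{Introduction}
A class number relation evaluates a finite weighted sum of class numbers in terms of divisor sums and coefficients of modular forms. Let $H(n)$ be the Hurwitz class number, with $H(0)=-\frac1{12}$ and $H(n)=0$ for $n\notin\Z_{\geq0}$. Put $\sigma_j(n)=\sum_{d\mid n}d^j$ and $\lambda_j(n)=\frac12\sum_{d\mid n}\min(d,n/d)^j$. A typical example is the relation of M. Eichler \cite{Eic},
\begin{equation}\label{Eic}
\sum_{s\in\Z}H(n-s^2)+\lambda_1(n)=\frac13\sigma_1(n)\qquad(n\text{ odd}).
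\end{equation}
H. Cohen \cite{Coh} placed its left-hand side in the family
\begin{equation}\label{Cohen}
S_4^1(\tau,X)=\sum_{n\text{ odd}}\Bigg[\sum_{s\in\Z}\frac{H(n-s^2)}{1-2sX+nX^2}+\sum_{j\geq0}\lambda_{2j+1}(n)X^{2j}\Bigg]q^n,\qquad q=e^{2\pi i\tau},
\end{equation}
and conjectured the first assertion of the following theorem.

\begin{theorem}[M. H. Mertens \cite{Mer14}]\label{Mertens}
For each $\ell\geq0$, the coefficient of $X^\ell$ in \eqref{Cohen} lies in $M_{\ell+2}(\Gamma_0(4))$. It is cuspidal when $\ell>0$.
\end{theorem}

Mertens \cite{Mer16} later identified these cusp forms by means of traces of Hecke operators. Using holomorphic projection, he also extended the theorem to mock modular forms of weight $\frac32$ with holomorphic shadow and to mock theta functions. Congruence conditions on $s$ were treated in \cite{BK,KP}, and other lattices and weights in \cite{Mal,MalMo}. Further relations were found recently in \cite{BGKMY,ORR}. All of these results concern mock modular forms of depth one.

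\medskip
The Hurwitz class numbers also belong to a family which leaves depth one. For coprime $r$ and $c_1$, let $H_r(\mu,\delta)$ be the Euler characteristic of the moduli space of stable vector bundles on $\bbP^2$ of rank $r$, slope $\mu=c_1/r$ and discriminant $\delta=c_2-\frac{r-1}{2r}c_1^2$. The standard extension to all $c_1$ is recalled in Section \ref{secClass}. We call these the \emph{class numbers of rank $r$} and write
\[\calH_r(\mu)=\sum_{\delta\geq0}H_r(\mu,\delta)q^\delta.\]
One has $\calH_1=1$, and $H_2(\mu,\delta)=3H(4\delta)$ by work of A. Klyachko and K. Yoshioka \cite{Kly,Yos94} (see also \cite{BM}). Up to normalization, the $\calH_r$ are the partition functions of C. Vafa and E. Witten \cite{VW}. J. Manschot expressed them through generalized Appell functions \cite{Man17} and found a completion of depth two for $r=3$ \cite{Man19}. Completions for general $r$ are given by S. Alexandrov \cite{Ale}. We know of no earlier counterpart of Cohen's weighted relations for any $r\geq3$, and in this paper we prove one in every rank.

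\medskip
Fix the rank $N\geq2$. Let $\la\cdot,\cdot\ra$ be the standard bilinear form on $\C^N$, let $Q(z)=\frac12\la z,z\ra$, and put $\deg z=\sum z_i$. Let $V=\{z:\deg z=0\}$, and let $z\mapsto\bar z$ be the orthogonal projection onto $V$. The sets
\[L_a=\{\bar x: x\in\Z^N,\ \deg x\equiv a \bmod N\}\]
are the cosets of the root lattice $L=L_0$ in its dual $L^*$.

The divisor sums in \eqref{Cohen} will be replaced by sums over trees. By a \emph{tree} $T$ we mean a partition $\pi$ of $\{1,\dots,N\}$ into non-empty blocks, together with a tree having the blocks as vertices. Each edge $IJ$ is given an arbitrary orientation. For $z\in V$, we let $z_{IJ}$ be the sum of the $z_i$ over all $i$ whose block lies on the same side of this edge as $I$. A \emph{slope vector} for $\pi$ is an $m\in\Q^N$ which has a constant value $m_I\in\frac1{|I|}\Z$ on each block $I$.

For $\kappa$ coprime to $N$ and $x\in L^*$, define rational numbers $H^*_{N,\kappa}(n,x)$ by
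\begin{equation}\label{Hstar}
\sum_nH^*_{N,\kappa}(n,x)q^n=\frac1{N!}\sum_T\sum_m q^{Q(x)-Q(\bar m)}\prod_I|I|!\,\calH_{|I|}(m_I)\prod_{IJ}\big(-3|I||J|\,|m_I-m_J|\big).
\end{equation}
Here $m$ runs over the slope vectors modulo $\Z(1,\dots,1)$ with
\[x\in L_{\kappa+\deg m}\qquad\text{and}\qquad(m_I-m_J)(x-\bar m)_{IJ}>0\ \text{ for every edge }IJ.\]
The tree with one vertex contributes the class number $H_N(c/N,n-Q(x))$, where $x\in L_{\kappa+c}$. All other trees involve only smaller ranks. For each $n$, only finitely many triples $(x,T,m)$ contribute, by \eqref{finite} below.

Put $M=N$ if $N$ is odd and $M=2N$ if $N$ is even. Cohen's series in rank $N$ is
\begin{equation}\label{SN}
S_{N,\kappa}(\tau,X)=\sum_n\Bigg[\sum_{x\in L^*}\frac{H^*_{N,\kappa}(n,x)}{\big(1-2\la x,X\ra+4nQ(X)\big)^{2N-3}}\Bigg]q^{Mn},
\end{equation}
a formal power series in $X\in V$. Our main result is the following.

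\begin{theorem}\label{main}
Let $N\geq2$, $\gcd(\kappa,N)=1$, $\ell\geq0$ and $w=\ell+2N-2$. The part of \eqref{SN} of degree $\ell$ in $X$ is a holomorphic modular form of weight $w$ on $\Gamma_0(M)\cap\Gamma_1(N)$. If $w>2$, it becomes a cusp form after subtracting
\begin{equation}\label{Eis}
\sum_{\substack{c,d\geq1\\ \gcd(c,N)=\gcd(d,M/N)=1}}\eps_\ell(c)\,d^{w-1}q^{cd},
\end{equation}
where $\eps_\ell$ is the function on $(\Z/N\Z)^\times$ given in \eqref{eps}.
\end{theorem}

The case $N=2$ is Theorem \ref{Mertens}, as we check in Section \ref{secProof}. Coprimality of $\kappa$ and $N$ corresponds to Cohen's restriction to odd $n$. Theorem \ref{general} removes this condition and also allows arbitrary congruence conditions on $x$. The first two relations of rank $3$ are written out in Corollary \ref{rank3}.

The proof uses no non-holomorphic completions. We build a function $\varphi_N$ on $V$ from the Poincar\'e polynomials of the moduli stacks. Its residues are the products $\varphi_j\varphi_{N-j}$, and it vanishes at certain shifted torsion points. These two properties force it to be a meromorphic Jacobi form. Symmetrizing $\varphi_N$ and passing to Euler characteristics then produces the trees.

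Several ideas are borrowed. The vanishing comes from Yoshioka's method of blowing up a point and crossing walls \cite{Yos94,Yos96}, with the wall-crossing coefficients of D. Joyce \cite{Joy}, as in \cite{Man17,Moz}. Adding Appell--Lerch sums to obtain a meromorphic Jacobi form follows the one-variable theory of \cite{Zwe,DMZ}. Our trees come from the Mayer expansion of statistical mechanics, and related sums over trees occur in \cite{Joy,AP}.

Section \ref{secBasics} sets up the objects involved. Section \ref{secLemmas} establishes the properties of $\varphi_N$, and Section \ref{secProof} contains the proof of Theorem \ref{main} and the examples.

\section{Preliminaries}\label{secBasics}
Throughout, $\tau\in\bbH$, $e(t)=e^{2\pi it}$, $D_t=\frac1{2\pi i}\frac d{dt}$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We put
\[k=2N-2,\qquad \omega=\overline{(1,0,\dots,0)},\qquad \rho=\rho_N=\tfrac12(N-1,N-3,\dots,1-N),\]
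and $z_{\leq j}=z_1+\dots+z_j$. Thus $\la\omega,\omega\ra=\frac{N-1}N$ and $\rho_{\leq j}=\frac12j(N-j)$. The symbol $\one(\cdot)$ is $1$ or $0$ according as its argument is true or false.

\subsection{Jacobi Forms}
For a meromorphic function $\phi$ on $\bbH\times V$ and real $\lambda,\nu\in V$, set
\begin{align*}
(\phi|_k\gamma)(\tau,z)&=(c\tau+d)^{-k}e\Big(\frac{-cQ(z)}{c\tau+d}\Big)\phi\Big(\gamma\tau,\frac z{c\tau+d}\Big),\\
\phi[\lambda,\nu](\tau,z)&=q^{Q(\lambda)}e\big(\la\lambda,z+\tfrac\nu2\ra\big)\phi(\tau,z+\lambda\tau+\nu).
\end{align*}
We say that $\phi$ has \emph{index $L$} if $\phi[\lambda,0]=\phi[0,\lambda]=\phi$ for all $\lambda\in L$. It is a \emph{meromorphic Jacobi form} of weight $k$ if, in addition, $\phi|_k\gamma=\phi$ for all $\gamma\in\SL_2(\Z)$. In that case we have, for $\lambda'\in L$ (cf. \cite[\S1]{EZ}),
\begin{equation}\label{shift}
\begin{gathered}
\phi[\lambda,\nu]|_k\gamma=\phi[a\lambda+c\nu,b\lambda+d\nu],\\
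\phi[\lambda+\lambda',\nu]=e(-\tfrac12\la\lambda',\nu\ra)\phi[\lambda,\nu],\qquad
\phi[\lambda,\nu+\lambda']=e(\tfrac12\la\lambda,\lambda'\ra)\phi[\lambda,\nu].
\end{gathered}
\end{equation}
For fixed $\tau$, the holomorphic functions of index $L$ are spanned by the theta series
\[\Theta_a(z)=\sum_{x\in L_a}q^{Q(x)}e(\la x,z\ra),\qquad a\in\Z/N\Z.\]
These satisfy
\begin{equation}\label{thetashift}
\Theta_a[\kappa\omega,0](z+b\omega)=e\big(-\tfrac{b(a+\kappa)}N\big)\Theta_{a+\kappa}(z)\qquad(\kappa,b\in\Z).
\end{equation}
They have no common zero, since
\[\sum_{a\in\Z}q^{a^2/2N}e(at)\Theta_a(z)=\prod_{i=1}^N\sum_{n\in\Z}q^{n^2/2}e(n(z_i+t))\]
does not vanish identically in $t$.

Now fix $X\in V$, and suppose that $\phi(\tau,2tX)=\sum_{j\geq-k}\chi_j(\tau)(2\pi it)^j$ with holomorphic $\chi_j$. For $\ell\geq 0$ with $w=k+\ell\geq3$, define
\[\calC_\ell\phi=\sum_{0\leq p\leq w/2}c_p\,D_\tau^p\chi_{\ell-2p},\qquad c_p=\frac{(w-p-2)!}{(k-2)!\,p!}(-4Q(X))^p.\]
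If $w=2$ and there is no pole at $t=0$, put $\calC_0\phi=\chi_0$. The next lemma extends \cite[Theorem 3.1]{EZ} to Laurent series.

\begin{lemma}\label{Taylor}
We have $\calC_\ell(\phi|_k\gamma)=(\calC_\ell\phi)|_w\gamma$ for $\gamma\in\SL_2(\R)$. Moreover, $\calC_\ell$ maps $q^ne(\la x,z\ra)$ to the part of degree $\ell$ of $(1-2\la x,X\ra+4nQ(X))^{1-k}q^n$.
\end{lemma}
\begin{proof}
The second claim is the binomial theorem. The first is clear for $w=2$ and for translations. It therefore suffices to check it for the infinitesimal generator of the matrices $\left(\begin{smallmatrix}1&0\\-s&1\end{smallmatrix}\right)$. Put $U_j=\tau^2\frac d{d\tau}+j\tau$. The generator sends $\chi_j$ to $U_{k+j}\chi_j+\frac{4Q(X)}{2\pi i}\chi_{j-2}$, and
\[D_\tau^pU_{w-2p}=U_wD_\tau^p+\frac{p(w-p-1)}{2\pi i}D_\tau^{p-1}.\]
Since $p(w-p-1)c_p+4Q(X)c_{p-1}=0$, and $\chi_j=0$ for $j<-k$, it sends $\calC_\ell\phi$ to $U_w\calC_\ell\phi$.
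\end{proof}

\subsection{Class Numbers}\label{secClass}
We work over $\C$. Sheaves are torsion free, and semistability means slope semistability. On a rational surface, a sheaf $E$ of rank $r$ and discriminant $\delta$ has $\chi(E,E)=r^2-2r\delta$. Let $P(\cdot)\in\Q(y)$ be the virtual Poincar\'e function of a stack, normalized so that $P=\sum b_iy^i$ for smooth projective varieties.

Let $\frM(r,\mu,\delta)$ be the stack of semistable sheaves on $\bbP^2$ with the given invariants. Define
\[Z_r(\mu)=\sum_{\delta\geq0}y^{r^2-2r\delta}P(\frM(r,\mu,\delta))q^\delta,\qquad
\sum_{r\geq1}\bar Z_r(\mu)t^r=\log\Big(1+\sum_{r\geq1}Z_r(\mu)t^r\Big).\]
These series depend only on $\mu$ modulo $1$, and they vanish unless $r\mu\in\Z$. The coefficients of $(y^2-1)\bar Z_r(\mu)$ are regular at $y=1$. This goes back to Joyce \cite{Joy}. It also follows from \cite[Theorem 1.1]{MM}, together with the equality, shown in the same paper, of the invariants for Gieseker and slope stability.

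\begin{definition}
The class numbers of rank $r$ are the coefficients of
\[\calH_r(\mu)=\prod_{n\geq1}(1-q^n)^{3r}\cdot\lim_{y\to1}(y^2-1)\bar Z_r(\mu).\]
\end{definition}

For coprime $r$ and $r\mu$, this agrees with the definition in the introduction by \cite[Proposition 3.1]{Got}. Put $F_r(\mu)=Z_r(\mu)/Z_1(0)^r$ and $\bar F_r(\mu)=\bar Z_r(\mu)/Z_1(0)^r$, and write $y=e(u/2)$. Since $\calH_1=1$, we have
\begin{equation}\label{Fbar}
\bar F_r(\mu)=(2\pi iu)^{r-1}\calH_r(\mu)+O(u^r),\qquad r!\,F_r(\mu)=\sum_\pi\prod_{I\in\pi}|I|!\,\bar F_{|I|}(\mu).
\end{equation}
The second identity is the exponential formula, with $\pi$ running over the partitions of $\{1,\dots,r\}$.

A stable sheaf on $\bbP^2$ has $\chi(E,E)\leq1$. Hence the only semistable sheaves with $\delta=0$ are the $\mathcal O(\mu)^r$ with $\mu\in\Z$. Euler's identity
\[\log\sum_{r\geq0}\frac{y^{r^2}t^r}{P(\mathrm{GL}_r)}=\sum_{r\geq1}\frac{(-1)^{r-1}t^r}{r(y^r-y^{-r})}\]
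now gives the constant terms
\begin{equation}\label{const}
H_r(\mu,0)=\frac{(-1)^{r-1}}{r^2}\,\one(\mu\in\Z).
\end{equation}

Next, blow up a point of $\bbP^2$. Let $\mathsf h$ be the class of a line and $\mathsf c$ that of the exceptional curve. The canonical class is $K=-3\mathsf h+\mathsf c$, and $\mathsf h-\mathsf c$ is the fibre of a ruling. For $0\leq t\leq1$, the terms \emph{$t$-slope} and \emph{$t$-semistable} refer to the nef class $\mathsf h-t\mathsf c$. Every $t$-semistable sheaf has $\delta\geq0$, by Bogomolov's theorem \cite[Theorem 7.3.3]{HL}. For $t<1$ and a class $\beta=(r,c_1,\delta)$, let $\frM_t(\beta)$ be the stack of $t$-semistable sheaves of class $\beta$, and put
\[Y_t(\beta)=y^{r^2-2r\delta}P(\frM_t(\beta)).\]
This is unchanged when $\beta$ is twisted by a line bundle. We use Yoshioka's blow-up formula \cite[Proposition 3.4]{Yos96}. See \cite[Proposition 3.1]{Got} for the normalization, and \cite[\S7]{Moz} or \cite{Man17} for the version for stacks.

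\begin{proposition}\label{blowup}
For all $r\geq1$ and $a,c\in\Z$,
\[\sum_\delta Y_0(r,c\mathsf h-a\mathsf c,\delta)q^\delta=\frac{Z_r(c/r)}{\prod_{n\geq1}(1-q^n)^r}\sum_{\substack{x\in\Z^r\\ \deg x=a}}q^{Q(\bar x)}y^{2\la x,\rho_r\ra}.\]
\end{proposition}

\subsection{Appell--Lerch Sums}
For $\alpha\in\Q/\Z$ with representative $\alpha_0\in(0,1]$, let
\[A_\alpha(\zeta)=\frac{e(\alpha_0\zeta)}{1-e(\zeta)},\qquad B_\alpha=D_\zeta A_\alpha.\]
Both functions are bounded when $\zeta$ stays at a positive distance from $\Z$, and $B_{-\alpha}(-\zeta)=B_\alpha(\zeta)$. For $\zeta\notin\R$,
\begin{equation}\label{expand}
A_\alpha(\zeta)=\sum_{t\in\alpha+\Z}\big(\one(t>0)-\one(\Im\zeta<0)\big)e(t\zeta),\qquad
B_\alpha(\zeta)=\sum_{\substack{t\in\alpha+\Z\\ t\Im\zeta>0}}|t|\,e(t\zeta).
\end{equation}

For a partition $\pi$, let $\Lambda_\pi$ be the lattice of those $v\in V$ for which $v+m\in\Z^N$ for some slope vector $m$. In sums over $v\in\Lambda_\pi$, the letter $m$ denotes such a vector; it is unique modulo $\Z^N$. The sum of the coordinates of $v$ over any block is an integer. If the blocks of $\pi$ are intervals, we call $j<N$ a \emph{cut} when $j$ and $j+1$ lie in different blocks.

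\begin{definition}
We put
\begin{align}
\label{Phi}
\Phi_N(\tau,z)&=\frac1{N!}\sum_T\sum_{v\in\Lambda_\pi}q^{Q(v)}e(\la v,z\ra)\prod_I|I|!\,\calH_{|I|}(m_I)\\
\notag&\hspace{11em}\times\prod_{IJ}\Big(-3|I||J|\,B_{m_I-m_J}\big((z+v\tau)_{IJ}\big)\Big),\\
\label{phi}
\varphi_N(\tau,z,u)&=\sum_\pi\sum_{v\in\Lambda_\pi}q^{Q(v)}e(\la v,z\ra)\prod_IF_{|I|}(m_I)\prod_{j\ \mathrm{cut}}A_{m_j-m_{j+1}}\big((z+v\tau-3u\rho)_{\leq j}\big).
\end{align}
In \eqref{phi}, $\pi$ runs over the partitions of $\{1,\dots,N\}$ into intervals.
\end{definition}

The sums over $v$ converge like theta series. The convergence of the series $F_r$ and $\calH_r$ will follow from Proposition \ref{modular}.

For any tree, any slope vector $m$ and any $z\in V$, summation by parts gives
\begin{equation}\label{parts}
\la m,z\ra=\sum_{IJ}(m_I-m_J)z_{IJ}.
\end{equation}
In particular, the exponent in \eqref{Hstar} is
\begin{equation}\label{finite}
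Q(x)-Q(\bar m)=Q(x-\bar m)+\sum_{IJ}(m_I-m_J)(x-\bar m)_{IJ}.
\end{equation}
All denominators are bounded and the terms of the last sum are positive. This proves the finiteness claimed in the introduction. We also note that, for a fixed slope vector $m$ and $\kappa\in\Z$,
\begin{equation}\label{bij}
v\mapsto x=v+\kappa\omega+\bar m\quad\text{is a bijection from }V\cap(\Z^N-m)\text{ onto }L_{\kappa+\deg m}.
\end{equation}

\section{Some Lemmas}\label{secLemmas}
We begin on the blown-up plane. Let $\beta$ be a class of rank $N$ and discriminant $\delta$. A \emph{decomposition} $\beta_\bullet$ of $\beta$ is a sequence of classes $\beta_i$, of ranks $r_i>0$ and discriminants $\delta_i\geq0$, whose Chern characters add up to that of $\beta$. The ranks divide $\{1,\dots,N\}$ into intervals. Define $m,\xi\in\Q^N$ by $c_1(\beta_i)=r_i(m_j\mathsf h-\xi_j\mathsf c)$ for $j$ in the $i$th interval, and put
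\[\sigma^t=m-t\xi,\qquad d=\bar\xi-\bar m,\qquad Y_t(\beta_\bullet)=y^{2\la\xi-3m,\rho\ra}\prod_iY_t(\beta_i).\]
The entries of $\sigma^t$ are the $t$-slopes. For $t<1$, additivity of the Chern character gives
\begin{equation}\label{disc}
\delta-\sum_i\delta_i=Q(\bar\xi)-Q(\bar m)=\frac{(1+t)Q(d)+\la\sigma^t,d\ra}{1-t}.
\end{equation}
Suppose that $\beta_\bullet$ is the type of the Harder--Narasimhan filtration, for the $t$-slope, of an $s$-semistable sheaf, where $s,t\in[0,1]$. Then
\begin{equation}\label{HN}
\la\bar\sigma^s,\bar\sigma^t\ra=\sum_{j\text{ cut}}(\sigma^t_j-\sigma^t_{j+1})\,\bar\sigma^s_{\leq j}\leq0.
\end{equation}

The next two lemmas are forms of the wall-crossing formula of \cite{Yos96,Joy,Moz}. We include proofs because we need both boundary points of the nef cone.

\begin{lemma}\label{wall}
Fix $\beta$ and $s\in[0,1)$. For all $t\in[0,1)$ close to $s$, we have $Y_s(\beta)=\sum Y_t(\beta_\bullet)$. The sum is over the decompositions with equal $s$-slopes and strictly decreasing $t$-slopes, and these lie in a finite set independent of $t$.
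\end{lemma}
\begin{proof}
Let $s,t\leq t_1<1$. The inequality $\la\bar\sigma^s,\bar\sigma^t\ra\leq0$ says that $\bar m$ lies in the ball with diameter $[s\bar\xi,t\bar\xi]$. It therefore implies $Q(\bar m)\leq t_1^2Q(\bar\xi)$, which by \eqref{disc} holds for only finitely many decompositions. For $t$ close to $s$, every strict inequality between $s$-slopes in these decompositions also holds for the $t$-slopes.

By \eqref{HN}, the Harder--Narasimhan factors for the $t$-slope of an $s$-semistable sheaf thus have non-increasing, hence equal, $s$-slopes. Exchanging the roles of $s$ and $t$ in \eqref{HN}, we also see that $t$-semistable sheaves of class $\beta$ are $s$-semistable. We apply this to the finitely many classes $\beta_i$ as well. It follows that $\frM_s(\beta)$ is the union of the Harder--Narasimhan strata of the stated types.

Since $K\cdot(\mathsf h-t\mathsf c)<0$, Serre duality gives $\operatorname{Ext}^2(E_j,E_i)=0$ for the factors $E_i,E_j$ with $i<j$. So the stratum of type $\beta_\bullet$ has Poincar\'e function $y^{-2\sum_{i<j}\chi(\beta_j,\beta_i)}\prod_iP(\frM_t(\beta_i))$. Finally, Riemann--Roch gives $\sum_{i<j}(\chi(\beta_i,\beta_j)-\chi(\beta_j,\beta_i))=2\la\xi-3m,\rho\ra$.
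\end{proof}

\begin{lemma}\label{vanish}
Let $a\not\equiv c \bmod N$. As a $q$-series with coefficients in $\Q((y^{-1}))$,
\begin{multline*}
\sum_\pi\sum_{\deg m=c}\sum_{x\in L_a}q^{Q(x)-Q(\bar m)}y^{2\la x-3m,\rho\ra}\prod_IF_{|I|}(m_I)\\
\times\prod_{j\ \mathrm{cut}}\big(\one(m_j>m_{j+1})-\one((x-\bar m)_{\leq j}<0)\big)=0.
\end{multline*}
Here $\pi$ runs over the partitions into intervals, and $m$ over their slope vectors.
\end{lemma}
\begin{proof}
Let $\beta=(N,c\mathsf h-a\mathsf c,\delta)$. For $0\leq t<1$, put
\[\Sigma_t=\sum_{\beta_\bullet}S_t(\beta_\bullet)Y_t(\beta_\bullet),\qquad
S_t(\beta_\bullet)=\prod_{j\text{ cut}}\big(\one(\sigma^t_j>\sigma^t_{j+1})-\one(d_{\leq j}<0)\big).\]
We will use the identity
\begin{equation}\label{slopediff}
\sigma^t_j-\sigma^t_{j+1}=(1-t)(m_j-m_{j+1})-t(d_j-d_{j+1}).
\end{equation}

\emph{The sum converges.} If $S_t(\beta_\bullet)\neq0$, every term of $\la\sigma^t,d\ra=\sum_j(\sigma^t_j-\sigma^t_{j+1})d_{\leq j}$ is non-negative. Then \eqref{disc} gives $\delta_i\leq\delta$ and $Q(d)\leq(1-t)\delta$. In particular, the $\beta_i$ lie in a finite set up to twists. By \eqref{disc} and \eqref{slopediff}, the difference $m_j-m_{j+1}$ is bounded at cuts with $d_{\leq j}\neq0$, and it is bounded below at the other cuts. Since
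\[\la\xi-3m,\rho\ra=\la d,\rho\ra-\sum_jj(N-j)(m_j-m_{j+1}),\]
the sum converges in $\Q((y^{-1}))$.

\emph{The sum is independent of $t$.} Fix $s$, and let $t$ be close to $s$. Insert Lemma \ref{wall} for every factor of every term of $\Sigma_s$ with $S_s\neq0$. This is possible because only finitely many classes occur up to twists. Merging adjacent classes of equal $s$-slope preserves the condition $\delta_i\geq0$, by \eqref{disc}. It also preserves the $s$-slopes, and the numbers $d_{\leq j}$ at the remaining cuts. Each cut of a refined decomposition is either new or old, so the total coefficient of $Y_t(\beta_\bullet)$ is
\[\prod_{j\text{ cut}}\big(\one(\sigma^s_j=\sigma^s_{j+1},\ \sigma^t_j>\sigma^t_{j+1})+\one(\sigma^s_j>\sigma^s_{j+1})-\one(d_{\leq j}<0)\big).\]
Both this coefficient and $S_t(\beta_\bullet)$ vanish unless $d$ lies in a finite set independent of $t$. For such $d$, the zeros of the non-zero linear functions \eqref{slopediff} have no accumulation point in $[0,1)$. Hence the coefficient equals $S_t(\beta_\bullet)$ for all $\beta_\bullet$ once $t$ is close enough to $s$. Thus $\Sigma_t$ is locally constant.

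\emph{The sum vanishes for $t$ close to $1$.} In this range, $Q(d)\leq(1-t)\delta$ forces $d=0$. The $1$-slope of $\beta_1$ is then $(c-a)/N\notin\Z$. Suppose that $E$ is $t$-semistable of class $\beta_1$. Its restriction to the generic fibre of the ruling splits into line bundles of unequal degrees. So its Harder--Narasimhan filtration for the $1$-slope is non-trivial. For the type of this filtration we have $d=-\bar\sigma^1\neq0$, and $\la\sigma^t,d\ra\geq0$ by \eqref{HN}. Now \eqref{disc} gives $0<Q(d)\leq(1-t)\delta_1\leq(1-t)\delta$, which is impossible for $t$ close to $1$. Hence $Y_t(\beta_1)=0$.

We conclude that $\Sigma_0=0$. Multiply by $q^\delta$, sum over $\delta$, and apply Proposition \ref{blowup} to each $\beta_i$. The vectors $x^{(i)}\in\Z^{r_i}$ which appear combine to a vector $x\in\Z^N$ of degree $a$, whose block averages form $\xi$. We have
\[Q(\bar x)=Q(\bar\xi)+\sum_iQ(\bar x^{(i)}),\qquad\la x,\rho\ra=\la\xi,\rho\ra+\sum_i\la x^{(i)},\rho_{r_i}\ra,\]
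and $d_{\leq j}=(\bar x-\bar m)_{\leq j}$ at each cut. Dividing by $Z_1(0)^N\prod(1-q^n)^{-N}$ gives the lemma.
\end{proof}

We now turn this vanishing into modularity.

\begin{proposition}\label{modular}
For all $N\geq1$, the following hold.
\begin{enumerate}[(i)]
\item The series $F_N(\mu)$ converge for small $q$ and $u$. They extend to meromorphic functions of $(\tau,u)\in\bbH\times\C$ which are holomorphic near $\bbH\times\{0\}$.
\item The function $\varphi_N$ has index $L$ in $z$, and for $\gamma\in\SL_2(\Z)$,
\[\varphi_N\Big(\gamma\tau,\frac z{c\tau+d},\frac u{c\tau+d}\Big)=(c\tau+d)^{N-1}e\Big(\frac{c\,(Q(z)-9u^2Q(\rho))}{c\tau+d}\Big)\varphi_N(\tau,z,u).\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $N$, starting from $F_1(0)=\varphi_1=1$. Let $N\geq2$ and write
\[\varphi_N=\sum_{c\bmod N}F_N(c/N)\Theta_c(z)+\varphi_N'.\]
The function $\varphi'_N$ involves only smaller ranks, so it is meromorphic. We abbreviate $\theta_a=\Theta_a(u\rho)$ and $z_{\kappa,b}=u\rho+(\kappa\tau+b)\omega$ for $\kappa,b\in\Z$.

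\emph{Step 1: zeros.} Expand $\varphi_N[\kappa\omega,0]$ at $z=u\rho+b\omega$ by means of \eqref{expand}, \eqref{parts} and \eqref{bij}, taking $u$ small with $|y|>1$. The result is the sum over $c$ modulo $N$ of $e(-ba/N)$ times the series in Lemma \ref{vanish}, where $a=c+\kappa$.

Take $\kappa=1$ and apply Fourier inversion in $b$. The lemma then expresses $F_N(c/N)\theta_{c+1}$ as a linear combination of the values $\varphi'_N[\omega,0](u\rho+b\omega)$. Since $(v+\omega)_{\leq j}\notin\Z$ at each cut, these values are convergent power series in $u$ and a root of $q$. The leading $q$-coefficient of $\theta_{c+1}$ is non-zero at $u=0$. So $F_N(c/N)$ converges for small $q$ and $u$, and it extends meromorphically. The lemma now says that
\begin{equation}\label{zeros}
\varphi_N(\tau,z_{\kappa,b},u)=0\qquad\text{for }\kappa\not\equiv0\bmod N\text{ and all }b.
\end{equation}

\emph{Step 2: periodicity.} Let $\lambda\in L$. The substitution $v\mapsto v+\lambda$ shows that $\varphi_N[\lambda,0]=\varphi_N$. Since $A_\alpha(\zeta+1)=e(\alpha)A_\alpha(\zeta)$, the shift $z\mapsto z+\lambda$ multiplies a term of \eqref{phi} by $e(\la v+m,\lambda\ra)=1$.

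The exponents of $F_r(\mu)$ are congruent to $\frac12r(\mu^2-\mu)$ modulo $1$. So, with $x=v+m\in\Z^N$, the shift $\tau\mapsto\tau+1$ multiplies a term by
\[e\big(Q(v)+\la m,v\ra+Q(m)-\tfrac12\deg m\big)=e\big(Q(x)-\tfrac12\deg x\big)=1.\]
For (ii), it remains to prove the vanishing of
\[\psi=\tau^{1-N}e\Big(-\frac{Q(z)-9u^2Q(\rho)}\tau\Big)\varphi_N\Big(-\frac1\tau,\frac z\tau,\frac u\tau\Big)-\varphi_N(\tau,z,u),\]
which also has index $L$. We may assume that $(\tau,u)$ is generic.

\emph{Step 3: residues.} Put $s=z-3u\rho$. The poles of $\varphi_N$ and $\psi$ in $z$ are at most simple, and they lie on the hyperplanes $s_{\leq j}\in\Z\tau+\Z$. For each $j$, these hyperplanes are permuted transitively by $L\tau+L$. On $s_{\leq j}=0$, write $s=(s',s'')$ with $s'\in\C^j$, and put $z'=s'+3u\rho_j$ and $z''=s''+3u\rho_{N-j}$.

The terms of \eqref{phi} which are singular on this hyperplane are those with a cut at $j$ and $v_{\leq j}=0$. In them, $\pi$ and $v=(v',v'')$ split into independent data of ranks $j$ and $N-j$, and $\la v,z\ra=\la v',z'\ra+\la v'',z''\ra$. Therefore
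\[\lim_{s_{\leq j}\to0}s_{\leq j}\,\varphi_N(\tau,z,u)=-\frac1{2\pi i}\,\varphi_j(\tau,z',u)\,\varphi_{N-j}(\tau,z'',u).\]
On the hyperplane, $Q(z)-9u^2Q(\rho)=Q(s)+3u\la s,\rho\ra$ is the sum of the corresponding expressions for $z'$ and $z''$. Also $N-1=1+(j-1)+(N-j-1)$. By induction, the residues of the two terms of $\psi$ cancel. Thus $\psi$ is holomorphic in $z$, and $\psi=\sum_ac_a\Theta_a(z)$.

\emph{Step 4: $\psi=0$.} By \eqref{zeros}, the first term of $\psi$ vanishes at $z_{\kappa,b}$ when $b\not\equiv0$, and the second when $\kappa\not\equiv0$. By \eqref{thetashift}, the product $c_a\theta_{a+\kappa}$ is therefore independent of $a$ for each $\kappa\not\equiv0$.

If $N\geq3$, the choices $\kappa=1,2$ give $c_{-2}\theta_{-1}=c_{-1}\theta_0$ and $c_{-2}\theta_0=c_{-1}\theta_1$. Hence $c_{-1}(\theta_0^2-\theta_1\theta_{-1})=0$. The second factor tends to $1$ as $q\to0$, so it is generically non-zero. Thus $c_{-1}=0$, and then all $c_a$ vanish.

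If $N=2$, then $\varphi_2$ is a function of $z_1$ with a single simple pole modulo $\Z\tau+\Z$, at $\frac{3u}2$. Since it has index $L$, it has three zeros, and their sum is $\frac{3u}2$. Two of them are $\frac{u+\tau}2$ and $\frac{u+\tau+1}2$, so the third is $\frac{u+1}2$. Hence $\psi$ vanishes at both $z_{1,0}$ and $z_{1,1}$, which forces $c_0=c_1=0$.

This proves (ii). It also shows that \eqref{zeros} holds for all $(\kappa,b)\not\equiv(0,0)$.

\emph{Step 5: holomorphy.} Let $\tau_0\in\bbH$. Near $(\tau_0,0)$, the functions $\varphi_N'(\tau,z_{\kappa,b},u)$ are holomorphic off the divisor $u=0$. By the vanishing just proved and Fourier inversion, the same holds for
\[F_N(c/N)\theta_a\qquad\text{and}\qquad F_N(c/N)\theta_c-F_N(a/N)\theta_a\qquad(a\not\equiv c).\]
Choose $a$ such that $\theta_a\neq0$ at $(\tau_0,0)$. It follows that all $F_N(c/N)$, first for $c\not\equiv a$ and then for $c\equiv a$, are holomorphic near $(\tau_0,0)$ off $u=0$. By Step 1, the irreducible divisor $u=0$ is not a polar divisor. This completes the proof of (i).
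\end{proof}

In particular, \eqref{Fbar} holds near $\bbH\times\{0\}$, and the series $\calH_r(\mu)$ converge on $\bbH$. The last lemma explains where the trees come from.

\begin{lemma}\label{trees}
Suppose that no sum of the $z_i$ over a proper non-empty subset of $\{1,\dots,N\}$ lies in $\Z\tau+\Z$. Then, as $u\to0$,
\[\frac1{N!}\sum_{g\in\mathfrak S_N}\varphi_N(\tau,gz,u)=(2\pi iu)^{N-1}\Phi_N(\tau,z)+O(u^N).\]
\end{lemma}
\begin{proof}
We use rational generating functions of cones (cf. \cite{Bar}). For $v\in V\cap\Q^N$, let $W$ be a function on $(\Z^N-v)/\Z(1,\dots,1)$. Suppose that the formal series $\sum W(m)e(\la m,\zeta\ra)$, where $\zeta\in V$, becomes a finite sum after multiplication by a non-zero finite sum $\sum_{x\in L^*}p_xe(\la x,\zeta\ra)$. Denote the quotient of the two finite sums by $R_v(W)(\zeta)$. It is independent of the multiplier and linear in $W$. It equals the sum of the series on any open set where the series converges absolutely. It is zero if $W$ is invariant under a non-zero translation.

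Now take
\[W(m)=\prod_{I}|I|!\,F_{|I|}(m_I)\prod_{i<j}y^{-3|m_i-m_j|},\]
where $I$ runs over the level sets of $m$. For non-increasing $m$, the last product is $e(-3u\la m,\rho\ra)$. By \eqref{expand}, the product of the functions $A$ in \eqref{phi} is thus the generating function of this factor over the cone on which $m$ decreases strictly from block to block. Every $m$ is put into non-increasing order by exactly $\prod|I|!$ permutations. Hence
\[\sum_{g\in\mathfrak S_N}\varphi_N(\tau,gz,u)=\sum_vq^{Q(v)}e(\la v,z\ra)R_v(W)(z+v\tau).\]
Apply the second formula in \eqref{Fbar}, and write each factor $y^{-3|I||J||m_I-m_J|}$ as $1$ plus a remainder. This gives
\[W=\sum_\pi\prod_{I\in\pi}|I|!\,\bar F_{|I|}(m_I)\sum_GW_G,\qquad W_G(m)=\prod_{IJ\in G}\big(y^{-3|I||J||m_I-m_J|}-1\big).\]
Here $\pi$ runs over the partitions with $v\in\Lambda_\pi$, and $G$ over the simple graphs on the blocks of $\pi$. We set $W_G(m)=0$ unless $m$ is constant on the blocks. The factors $\bar F_{|I|}(m_I)$ depend only on $v$.

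Split the domain of $W_G$ into cones according to the order of the $m_I$. This shows that $R_v(W_G)$ is a finite linear combination of products of functions $A_\alpha$. Each argument is a sum of $\zeta_i$ over a proper non-empty union of blocks, plus a multiple of $u$. Consequently, the sum over $v$ converges uniformly for small $u$. Moreover, $R_v$ commutes with Taylor expansion in $u$, since it does so on each cone.

If $G$ is disconnected, then $W_G$ is invariant under adding $1$ to the coordinates in one component, so $R_v(W_G)=0$. If $G$ is connected with $p$ vertices and $p'$ edges, then by \eqref{Fbar} its contribution is $O(u^{N-p+p'})$. This is $O(u^N)$ unless $G$ is a tree. For a tree,
\[W_G(m)=(2\pi iu)^{p-1}\prod_{IJ}\big(-\tfrac32|I||J|\,|m_I-m_J|\big)+O(u^p),\]
and the differences $m_I-m_J$ run independently through cosets of $\Z$. By \eqref{parts}, the generating function of the leading term factors over the edges. By \eqref{expand}, each of the two halves $t>0$ and $t<0$ of $\sum_{t\in\alpha+\Z}|t|e(t\zeta_{IJ})$ contributes $B_\alpha(\zeta_{IJ})$. We obtain \eqref{Phi}.
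\end{proof}

\section{A Proof of the Relations in Every Rank}\label{secProof}
We first prove a statement without any coprimality condition. Put
\[\Phi_N^0(z)=\frac1{N!}\sum_T\prod_I\frac{(-1)^{|I|-1}|I|!}{|I|^2}\prod_{IJ}\frac{3|I||J|}{4\sin^2(\pi z_{IJ})}.\]

\begin{theorem}\label{general}
Let $N\geq2$.
\begin{enumerate}[(i)]
\item The function $\Phi_N$ is a meromorphic Jacobi form of weight $2N-2$ and index $L$.
\item Let $R\geq1$ be an integer, let $\lambda,\nu\in\frac1RL$, and let $\ell\geq0$ with $w=\ell+2N-2\geq3$. Suppose that no sum of the $X_i$ over a proper non-empty subset is zero. Then $\calC_\ell(\Phi_N[\lambda,\nu])$ is a holomorphic modular form of weight $w$ on $\Gamma(2R^2)$. It vanishes at the cusp $\gamma\infty$ unless $a\lambda+c\nu\in L$.
\end{enumerate}
If $\Phi_N[\lambda,\nu]$ is holomorphic near $z=0$, then (ii) holds for all $X$, and also for $w=2$.
\end{theorem}
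\begin{proof}
Part (i) follows from Proposition \ref{modular} and Lemma \ref{trees} by comparing coefficients of $u^{N-1}$. The rescaling of $u$ adds $N-1$ to the weight.

For (ii), note that a tree has at most $N-1$ edges and that the poles of $B_\alpha$ are double. So $\Phi_N[\lambda,\nu](\tau,2tX)$ has a pole of order at most $k$ at $t=0$, and its Laurent coefficients are holomorphic in $\tau$. Lemma \ref{Taylor} and \eqref{shift} give
\begin{equation}\label{cusps}
\calC_\ell(\Phi_N[\lambda,\nu])|_w\gamma=\calC_\ell(\Phi_N[a\lambda+c\nu,b\lambda+d\nu]),
\end{equation}
as well as the invariance under $\Gamma(2R^2)$.

Now let $t$ lie on a small fixed circle around $0$, and let $\Im\tau\to\infty$. All the factors $B$ remain uniformly bounded, and the term of index $v$ carries the factor $q^{Q(v+\lambda)}\prod\calH_{|I|}(m_I)$. By \eqref{const}, it tends to zero unless $v=-\lambda$ and $m\in\Z^N$. Hence $\Phi_N[\lambda,\nu]$ tends to $0$ if $\lambda\notin L$, while
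\begin{equation}\label{limit}
\Phi_N[0,\nu](\tau,z)\to\Phi_N^0(z+\nu).
\end{equation}
By Cauchy's formula, the Laurent coefficients have the corresponding limits. They are periodic in $\tau$, so their derivatives tend to zero. In view of \eqref{cusps} and \eqref{shift}, this proves the assertions at every cusp. If there is no pole near $z=0$, the argument needs neither the condition on $X$ nor $w\geq3$.
\end{proof}

The tree with one vertex contributes to $\calC_\ell(\Phi_N[\lambda,\nu])$ the part of degree $\ell$ of
\[\sum_n\sum_{c\bmod N}\sum_{x\in L_c+\lambda}\frac{e(\la x-\frac\lambda2,\nu\ra)\,H_N(\frac cN,n-Q(x))}{(1-2\la x,X\ra+4nQ(X))^{2N-3}}\,q^n.\]
Linear combinations over $\nu$ therefore give relations with any congruence condition on $x$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gcd(\kappa,N)=1$. For $v\in\Lambda_\pi$ and an edge $IJ$, we have $(v+\kappa\omega)_{IJ}\equiv-\kappa p/N$ modulo $1$, where $0<p<N$ is the number of indices on the side of $I$. In particular, this number is never zero. So $\Phi_N[\kappa\omega,0]$ is holomorphic near $z=0$. There, \eqref{expand}, \eqref{parts} and \eqref{bij} give the absolutely convergent expansion
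\[\Phi_N[\kappa\omega,0]=\sum_{n,x}H^*_{N,\kappa}(n,x)\,q^ne(\la x,z\ra).\]
Put $f=\calC_\ell(\Phi_N[\kappa\omega,0])$. By Lemma \ref{Taylor}, the part of degree $\ell$ of \eqref{SN} is $f(M\tau)$. By Theorem \ref{general}, $f$ is a holomorphic modular form of weight $w$. If $a\equiv1\bmod N$ and $M\mid b$, then \eqref{shift} gives
\[\Phi_N[a\kappa\omega,b\kappa\omega]=e\Big(\frac{ab\kappa^2(N-1)}{2N}\Big)\Phi_N[\kappa\omega,0]=\Phi_N[\kappa\omega,0].\]
Hence $f(M\tau)$ is modular on $\Gamma_0(M)\cap\Gamma_1(N)$.

Now let $w>2$. For $b\in(\Z/N\Z)^\times$, put
\[C_\ell(b)=\binom{w-2}{\ell}\,D_t^\ell\,\Phi_N^0(b\omega+2tX)\big|_{t=0}.\]
Since $\Phi_N^0$ is even, $C_\ell(-b)=(-1)^wC_\ell(b)$. By \eqref{cusps}, \eqref{shift} and \eqref{limit}, the constant term of $f|_w\gamma$ is $(-1)^{(N-1)a/N}C_\ell(\kappa b)$ if $N\mid a$, and it is zero otherwise.

The Eisenstein series with these constant terms is obtained by multiplying them by $\frac12(a-c\tau)^{-w}$ and summing over all coprime pairs $(a,c)$. If $N\mid a$, then $bc\equiv-1\bmod N$. After changing the sign of $c$, the series is
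\[E(\tau)=\sum_{\substack{c\geq1,\ a'\in\Z\\ \gcd(c,Na')=1}}\frac{(-1)^{(N-1)a'}C_\ell(\kappa c^{-1})}{(c\tau+Na')^w},\]
with inverses taken modulo $N$. Thus $f-E$ is a cusp form. Remove the condition $\gcd(c,a')=1$ by M\"obius inversion, and apply the Lipschitz formula
\[\sum_{a'\in\Z}\frac{(-1)^{(N-1)a'}}{(\tau+a')^w}=\frac{(-2\pi i)^w}{(w-1)!}\sum_{0<d\in\frac{N-1}2+\Z}d^{w-1}q^d.\]
We find that $E(M\tau)$ equals \eqref{Eis} with
\begin{equation}\label{eps}
\eps_\ell(c)=\frac MN\,\frac{(-2\pi i/M)^w}{(w-1)!}\sum_{\substack{g\geq1\\ \gcd(g,N)=1}}\frac{\mu(g)}{g^w}\,C_\ell\big(\kappa(gc)^{-1}\big),
\end{equation}
where $\mu$ is the M\"obius function.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{Mertens}]
Take $N=2$ and $\kappa=1$. Write $x=(\frac s2,-\frac s2)$, and replace $X$ by $(X,-X)$. Only odd powers $q^n$ occur in \eqref{SN}, and the corresponding denominator is $1-2sX+nX^2$. The tree with one vertex contributes $3H(n-s^2)$ to the numerator. The tree with two vertices contributes $-\frac32j$ if $s^2-n=j^2$ with $j\geq1$.

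In the second case, $n=dd'$ with $d=|s|-j$ and $d'=|s|+j$, and the denominator is $(1\mp dX)(1\mp d'X)$. For even $\ell$, these terms contribute
\[-\frac32\sum_{dd'=n,\ d<d'}(d'^{\,\ell+1}-d^{\ell+1})=3\lambda_{\ell+1}(n)-\frac32\sigma_{\ell+1}(n)\]
to the coefficient of $X^\ell q^n$. For odd $\ell$ everything cancels. Hence
\[S_{2,1}=3S_4^1-\frac32\sum_{\ell\text{ even}}\sum_{n\text{ odd}}\sigma_{\ell+1}(n)q^nX^\ell.\]
For $\ell=0$, the last sum over $n$ lies in $M_2(\Gamma_0(4))$. For even $\ell>0$, we use $\Phi_2^0=-\frac14-\frac32B_0(z_1)$ and $(D^\ell B_0)(\frac12)=(2^w-1)\zeta(1-w)$. The functional equation of $\zeta$ turns \eqref{eps} into $\eps_\ell=-\frac32X^\ell$. So the cusp form in Theorem \ref{main} is exactly the part of degree $\ell$ of $3S_4^1$.
\end{proof}

We now write out the first new relations. Put $h(d)=H_3(0,\frac d3)$ for $d\equiv0\bmod3$, and $h(d)=H_3(\pm\frac13,\frac d3)$ for $d\equiv2\bmod3$. The two signs give the same value, by duality. Set $h(d)=0$ for $d<0$. For a polynomial $g(R)$ and $n\geq1$, define
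\begin{multline*}
\mathcal S_n(g)=\sum_{\substack{a,b\in\Z\\ a-b\equiv n+1\ (3)}}g(R_1)\,h(n-R_1)
-9\sum_{\substack{d,j\geq1,\ 3\nmid d\\ s\equiv d+j\ (2)}}j\,g(R_2)\,H\Big(\frac{4n-4R_2+j^2}3\Big)\\
+\frac92\sum_{\substack{a\equiv b\equiv1\ (3),\ i,j\geq1\\ R_1/3+i|a|+j|b|=n}}ij\,g(R_3),
\end{multline*}
where $a,b,s$ run over $\Z$ and
\[R_1=a^2+ab+b^2,\qquad R_2=\frac{(d+j)^2+3s^2}4,\qquad R_3=n+i^2+j^2-ij\operatorname{sgn}(ab).\]

\begin{corollary}\label{rank3}
Let $\sigma_j^*(n)=\sum_{d\mid n,\ 3\nmid n/d}d^j$ and $\eta(\tau)^6\eta(3\tau)^6=\sum b_nq^n$. Then, for all $n\geq1$,
\[\mathcal S_n(1)=\frac13\sigma_3^*(n),\qquad\mathcal S_n(4R-n)=\frac{12\sigma_5^*(n)+b_n}{13}.\]
\end{corollary}
\begin{proof}
Take $N=3$ and $\kappa=1$, and put $R=3Q(x)$. The three sums come from the trees with one, two and three vertices in \eqref{Hstar}. There are three trees of each of the last two kinds, and trees of the same kind contribute equally. For the blocks $\{1\},\{2,3\}$, we use
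\[j=2|m_1-m_2|,\qquad d=3|(x-\bar m)_1|,\qquad s=x_2-x_3.\]
For the path with middle vertex $\{2\}$, we use
\[3(x-\bar m)=(-a,a+b,-b),\qquad i=|m_1-m_2|,\qquad j=|m_3-m_2|.\]
The part of degree $0$ of \eqref{SN} is then $\sum\mathcal S_n(1)q^n$. The Laplacian in $X$ of the part of degree $2$ is $8\sum\mathcal S_n(4R-n)q^n$.

By Theorem \ref{main}, these are modular forms of weights $4$ and $6$ on $\Gamma_0(3)$ without constant term. In weight $4$, such forms are multiples of $\sum\sigma_3^*(n)q^n$. In weight $6$, they are spanned by $\sum\sigma_5^*(n)q^n$ and $\sum b_nq^n=q-6q^2+\cdots$.

Now $h(0)=\frac19$ by \eqref{const}. Also $h(2)=0$, since a stable sheaf with $r=3$ and $\delta=\frac23$ would have $\chi(E,E)=5$. Thus $\mathcal S_1(g)=\frac13g(1)$ and $\mathcal S_2(g)=3g(3)$, which determines both forms.
\end{proof}

For $n=4,5,7,8$, the first relation gives $h(3)=-1$, $h(5)=3$, $h(6)=3$ and $h(8)=15$. These agree with the values in \cite{Man19}. For $n=5$, the three sums in the second relation give $-15+408+2493=2886=(12\cdot3126+6)/13$.

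\begin{remark}
In rank $2$, the cusp forms of Theorem \ref{main} are generating functions of traces of Hecke operators, up to a constant \cite{Mer16}. For $N\geq3$, each of them can be computed from finitely many class numbers, as in Corollary \ref{rank3}. We do not know whether they also have a spectral interpretation.
\end{remark}

\end{document}
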